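\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
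\DeclareMathOperator{\supp}{supp}

\title[Uniqueness by noise for scalar conservation laws]{From weak solutions to entropy solutions: uniqueness by noise for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an arbitrarily small, finite-dimensional, conservative noise restores the uniqueness of weak solutions to scalar conservation laws. The result holds in every dimension, for every $C^2$ flux and all bounded initial data, and no entropy condition is imposed. As the noise vanishes, the solution converges strongly to the Kruzhkov solution. For isotropic noise, our condition for uniqueness is also necessary. The main step shows that every bounded distributional solution of the It\^o form of the equation satisfies Kruzhkov's inequalities. It combines a Cauchy--Schwarz argument of Shkolnikov and Yeung with a regularization of the entropy by a double obstacle problem.
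\end{abstract}
\maketitle

\section{Introduction}

Our subject is the following random perturbation of a scalar conservation law:
\begin{equation}\label{eq:strat}
\dd u+\dv B(u)\,\dd t+\dv\big(G(u)\circ \dd W_t\big)=0\quad\text{on }[0,T]\times\R^d,\qquad u_0=u^0 .
\end{equation}
The unknown $u$ is real-valued, $W$ is a standard Brownian motion in $\R^d$, and $u^0\in L^\infty(\R^d)$. As is customary (see, e.g., \cite{DG,FG,SY}), we interpret \eqref{eq:strat} through its It\^o form
\begin{equation}\label{eq:ito}
\dd u=\big(-\dv B(u)+\nabla^2\!:\!\Gamma(u)\big)\,\dd t-\dv\big(G(u)\,\dd W_t\big).
\end{equation}
The coefficients are given in terms of functions $b:\R\to\R^d$ and $\gamma:\R\to\R^{d\times d}$ by
\begin{equation}\label{eq:coef}
B(r):=\int_0^r b(\xi)\,\dd\xi,\qquad G(r):=\int_0^r\gamma(\xi)\,\dd\xi,\qquad \Gamma(r):=\frac12\int_0^r\gamma(\xi)\gamma(\xi)^\top\dd\xi .
\end{equation}
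Despite the second-order term, the equation is hyperbolic: smooth solutions are constant along the characteristics $x+b(u^0(x))t+\gamma(u^0(x))W_t$, and these can collide.

Without noise, weak solutions are not unique as soon as $B$ is not affine, and one recovers uniqueness by imposing Kruzhkov's entropy inequalities \cite{Kr}. A basic question in the theory of regularization by noise is whether a noise can do the work of these inequalities. For linear transport equations with rough drift, Flandoli, Gubinelli and Priola \cite{FGP} showed that transport noise restores the uniqueness of bounded weak solutions. They singled out nonlinear transport equations as a major and difficult next step. They also noted that their noise, which corresponds to a constant $\gamma$, fails already for Burgers' equation: a random translation removes it, so every spurious weak solution survives (see also \cite[Section 5.1]{Fl}).

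Much has been learned since about solutions that satisfy some form of entropy condition. Lions, Perthame and Souganidis \cite{LPS} developed the theory of pathwise entropy solutions for equations of the type \eqref{eq:strat}. Regularizing effects of a nonlinear $G$ were found in \cite{GS,GG}. Gess and Maurelli \cite{GM} proved that noise restores the uniqueness of \emph{entropy} solutions when the flux is rough in space. For two-dimensional fluids, uniqueness has been obtained by a different mechanism, using a spatially rough, infinite-dimensional noise (see, e.g., \cite{CM}).

Two results on conservation laws dispense with the entropy condition, and they are the closest to ours. Fjordholm and {\O}rke \cite{FO} keep a constant $\gamma$ but replace the flux $B(u)$ by $u\,B(\E u)/\E u$. The mean $\E u$ then solves a viscous conservation law, and given the mean, the equation for $u$ is linear. They prove well-posedness for this model. In one dimension, for uniformly convex fluxes, they also prove weak convergence to the entropy solution as the noise vanishes. Shkolnikov and Yeung \cite{SY}, in their study of rank-based diffusions, consider \eqref{eq:ito} for $d=1$ with an additional non-degenerate viscosity. They show that weak solutions which are distribution functions in $x$ are pathwise entropy solutions, and deduce uniqueness in that class. Neither result gives uniqueness for the inviscid equation with its original nonlinearity.

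Here we answer the question affirmatively. A special case of our result concerns the equation
\begin{equation}\label{eq:model}
\dd u+\dv B(u)\,\dd t+\kappa\,\nabla\Big(\frac{u^2}{2}\Big)\circ\dd W_t=0 .
\end{equation}
For every $d\ge1$, $B\in C^2$, $\kappa\neq0$ and $u^0\in L^\infty(\R^d)$, it has exactly one bounded weak solution, and this solution converges strongly to the Kruzhkov solution as $\kappa\to0$. The noise in \eqref{eq:model} does not depend on $B$ and does not depend explicitly on $x$.

\subsection{Notation}
Vectors and matrices carry the Euclidean and Frobenius norms, both written $|\cdot|$. We write $\langle f,g\rangle$ for the integral over $\R^d$ of the product of $f$ and $g$ (the inner product, if both are vector- or matrix-valued), and also for the pairing of a distribution with a test function. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, the Hessian is $\nabla^2$, and $F|_s^t:=F_t-F_s$. For $h\in L^\infty(\R^d)$ and compactly supported $\phi\in H^2(\R^d)$, let
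\[
\cA(h,\phi):=\langle B(h),\nabla\phi\rangle+\langle\Gamma(h),\nabla^2\phi\rangle,\qquad
\cS(h,\phi):=\int_{\R^d}G(h)^\top\nabla\phi\,\dd x .
\]
We fix an even, smooth probability density $\rho$ supported in the unit ball. We put $\rho_\eps:=\eps^{-d}\rho(\cdot/\eps)$ and $h^\eps:=h*\rho_\eps$, the convolution being in $x$. We also use the weight $w(x):=\exp(-\sqrt{1+|x|^2})$ and the norm $\|h\|_{1,w}:=\|hw\|_1$ of $L^1_w$. A \emph{stochastic basis} is a filtered probability space $(\Omega,\F,(\F_t),\mathbb P)$ satisfying the usual conditions, together with a $d$-dimensional $(\F_t)$-Brownian motion $W$.

\subsection{Main result}
The class in which we prove uniqueness is the following.

\begin{definition}\label{def:weak}
A \emph{bounded weak solution} of \eqref{eq:ito} on a stochastic basis is an adapted process $(u_t)_{t\in[0,T]}$ with weak-$*$ continuous paths in a fixed ball of $L^\infty(\R^d)$ such that, for each $\phi\in C_c^\infty(\R^d)$, almost surely,
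\begin{equation}\label{eq:weak}
\langle u_t,\phi\rangle=\langle u^0,\phi\rangle+\int_0^t\cA(u_r,\phi)\,\dd r+\int_0^t\cS(u_r,\phi)\cdot\dd W_r,\qquad t\in[0,T].
\end{equation}
\end{definition}

By Pettis' theorem, such a process is progressively measurable with values in $L^2_{\rm loc}(\R^d)$. We always work with jointly measurable representatives.

\begin{assumption}\label{as:reg}
The functions $b$ and $\gamma$ are of class $C^1$.
\end{assumption}

\begin{assumption}\label{as:noise}
At least one of the following holds.
\begin{enumerate}[(a)]
\item $\gamma=\sigma\,\Id$ for a scalar function $\sigma$, and $b$ is constant on every interval on which $\sigma$ is constant.
\item There is an invertible matrix $M$ with $|M\gamma'(\xi)-\Id|\le c_d$ for all $\xi\in\R$. Here $c_d>0$ is a dimensional constant, fixed in Step 5 of Section \ref{sec:key}.
\end{enumerate}
\end{assumption}

\begin{remark}
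If $\sigma$ is not constant on any open interval, then (a) holds for every flux. Equation \eqref{eq:model} corresponds to $\sigma(\xi)=\kappa\xi$. Condition (b) shows that exact isotropy is not needed. Both conditions are preserved when $\gamma$ is multiplied by a non-zero number.
\end{remark}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:reg} and \ref{as:noise} hold, and let $u^0\in L^\infty(\R^d)$.
\begin{enumerate}[(i)]
\item On every stochastic basis, \eqref{eq:ito} has exactly one bounded weak solution $u$. It is adapted to the completed filtration of $W$, and its law does not depend on the basis.
\item If $\tilde u$ is the solution with initial value $\tilde u^0\in L^\infty(\R^d)$, then
\begin{equation}\label{eq:stab}
\E\|(u_t-\tilde u_t)^+\|_{1,w}\le e^{Ct}\|(u^0-\tilde u^0)^+\|_{1,w},\qquad t\in[0,T].
\end{equation}
The constant $C$ depends only on $d$ and on the suprema of $|b|$ and $|\gamma|$ over a compact interval containing the values of $u^0$ and $\tilde u^0$.
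\item For $\kappa\ne0$, let $u^\kappa$ be the solution with $\gamma$ replaced by $\kappa\gamma$. Let $\bar u$ be the Kruzhkov solution of $\partial_t\bar u+\dv B(\bar u)=0$ with $\bar u_0=u^0$. Then
\[
\lim_{\kappa\to0}\ \sup_{t\in[0,T]}\E\|u^\kappa_t-\bar u_t\|_{1,w}=0 .
\]
\end{enumerate}
Conversely, suppose that Assumption \ref{as:reg} holds, that $\gamma=\sigma\,\Id$, and that Assumption \ref{as:noise}(a) fails. Then, for some $u^0\in L^\infty(\R^d)$, there are two bounded weak solutions with different laws.
\end{theorem}

\begin{remark}\label{rem:scope}
It matters that \eqref{eq:strat} is read as \eqref{eq:ito}. If one instead computed the Stratonovich correction from the covariation of $\cS(u,\phi)$ and $W$, then any two-valued profile transported at the Rankine--Hugoniot velocity would be a solution, whatever $G$ is. The formulation \eqref{eq:weak} is the one that arises from particle systems \cite{SY}. It contains no inequality. Moreover, its second-order term does not by itself give uniqueness: for $\gamma=\Id$ that term is $\frac12\Delta u$, and uniqueness fails for every non-affine $B$. We do not treat unbounded solutions, or anisotropic noises outside Assumption \ref{as:noise}(b).
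\end{remark}

\subsection{Weak solutions and entropy solutions}
As in \cite{SY}, we obtain uniqueness by showing that weak solutions automatically belong to a class in which a comparison principle holds.

\begin{definition}\label{def:entropy}
A bounded weak solution $u$ satisfies the \emph{entropy inequality at level} $k\in\R$ if, for each non-negative $\psi\in C_c^\infty(\R^d)$, the process
\begin{equation}\label{eq:m}
m^{k,\psi}_t:=-\langle u_\cdot\vee k,\psi\rangle\big|_0^t+\int_0^t\cA(u_r\vee k,\psi)\,\dd r+\int_0^t\cS(u_r\vee k,\psi)\cdot\dd W_r
\end{equation}
is almost surely non-decreasing. We call $u$ an \emph{entropy solution} if this holds at every level.
\end{definition}

The map $t\mapsto\langle u_t\vee k,\psi\rangle$ is lower semicontinuous, by convexity and weak-$*$ continuity. Hence $m^{k,\psi}$ is right-continuous whenever it is non-decreasing.

We state the comparison principle in a form that also applies to approximate solutions. An increasing affine change of the unknown preserves the form of \eqref{eq:ito}, both definitions and both assumptions. It therefore suffices to consider solutions with values in $[0,1]$. For $h:\R^d\to[0,1]$, let $\chi(h)(x,\xi):=\one_{\{\xi<h(x)\}}$, $\xi\in[0,1]$. Let
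\[
\cL_\xi:=b(\xi)\cdot\nabla+\tfrac12\gamma(\xi)\gamma(\xi)^\top\!:\!\nabla^2 .
\]
A \emph{kinetic process} for $(b,\gamma)$ is a progressively measurable random field $f_t(x,\xi)\in[0,1]$ with the following property. For each $k\in[0,1]$ and each non-negative $\psi\in C_c^\infty(\R^d)$, the process
\begin{equation}\label{eq:mf}
\begin{split}
m^{k,\psi}_t[f]:={}&-\int_k^1\langle f_\cdot(\xi),\psi\rangle\,\dd\xi\,\Big|_0^t+\int_0^t\!\int_k^1\langle f_r(\xi),\cL_\xi\psi\rangle\,\dd\xi\,\dd r\\
&+\int_0^t\!\int_k^1\langle f_r(\xi),\gamma(\xi)^\top\nabla\psi\rangle\,\dd\xi\cdot\dd W_r
\end{split}
\end{equation}
is almost surely non-decreasing and right-continuous, and it vanishes if $k=0$. If $u$ is a $[0,1]$-valued entropy solution, then $\chi(u)$ is a kinetic process, because \eqref{eq:mf} reduces to \eqref{eq:m}. Finally, put
\[
\Lambda_\eps(h,\tilde h):=\iiint\big(h(y)-\tilde h(y')\big)^+\rho_\eps(x-y)\,\rho_\eps(x-y')\,w(x)\,\dd y\,\dd y'\,\dd x .
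\]
The next statement is a variant of the kinetic doubling of variables of \cite{Pe,DV}.

\begin{proposition}\label{prop:comp}
Let $b,\gamma,\tilde\gamma$ be of class $C^1$, and let $\eps\in(0,1]$. Let $f$ and $\tilde f$ be kinetic processes for $(b,\gamma)$ and $(b,\tilde\gamma)$ on the same stochastic basis, with deterministic initial values $\chi(u^0)$ and $\chi(\tilde u^0)$. Suppose that $u,\tilde u$ are $[0,1]$-valued random fields and $\Theta$ is a random variable such that
\[
|f_t^\eps-\chi(u_t)^\eps|+|\tilde f_t^\eps-\chi(\tilde u_t)^\eps|\le\Theta\quad\text{for all }(t,x,\xi).
\]
Then, for all $t\in[0,T]$ and $n\in\N$,
\[
\E\Lambda_\eps(u_t,\tilde u_t)\le e^{Ct}\Lambda_\eps(u^0,\tilde u^0)+C_\eps\Big(\frac1n+\sup_{[0,1]}|\gamma-\tilde\gamma|+n\,\E[\Theta^2]^{1/2}\Big).
\]
Here $C$ depends only on $d$ and a bound for $|b|,|\gamma|$ on $[0,1]$. The constant $C_\eps$ depends only on $\eps,d,T$ and a bound for the $C^1([0,1])$-norms of $b,\gamma,\tilde\gamma$.
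\end{proposition}

The heart of the paper is the following theorem.

\begin{theorem}\label{thm:key}
Under Assumptions \ref{as:reg} and \ref{as:noise}, every bounded weak solution of \eqref{eq:ito} is an entropy solution.
\end{theorem}

To see the mechanism, take $\gamma=\sigma\,\Id$ and $k=0$. The Cauchy--Schwarz inequality says that
\begin{equation}\label{eq:D}
D(r):=\frac r2\int_0^r\sigma^2\,\dd\xi-\frac12\Big(\int_0^r\sigma\,\dd\xi\Big)^2=\frac14\int_0^r\!\int_0^r\big(\sigma(\xi)-\sigma(\xi')\big)^2\,\dd\xi\,\dd\xi'
\end{equation}
is non-negative. In Step 3.2 of the proof of \cite[Theorem 1.9]{SY}, a weighted form of this inequality shows that the It\^o correction dominates the quadratic variation of a mollified weak solution. This is the idea we build on. A related domination underlies the variational theory of stochastic curve shortening \cite{EvR,GR}. In \cite{SY} the weights are non-negative because the solution is monotone. The resulting term is then discarded, and the required regularity comes from the viscosity.

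We have neither monotonicity nor viscosity. Instead of mollifying $u$, we replace the entropy $\langle u^+,\psi\rangle$ by its Moreau--Yosida regularization in $H^{-1}$, in the spirit of \cite{Bz}. The derivative of the regularized entropy solves a double obstacle problem, and It\^o's formula produces the dissipation $D(u)$ on the set where neither obstacle is active. If $\sigma'(0)\ne0$, then $D(u)$ is of order $u^4$. On the same set, the linear part of the flux contributes only a negligible error, and its remainder is of order $u^2$. Thus the \emph{deficit} in the Cauchy--Schwarz inequality is just large enough to absorb the flux.

\subsection{Organization of the paper}
Section \ref{sec:key} contains the proof of Theorem \ref{thm:key}. Section \ref{sec:main} combines it with Proposition \ref{prop:comp} and an approximation scheme to obtain Theorem \ref{thm:main}. Proposition \ref{prop:comp} is proved in Appendix \ref{app:comp}, and the facts we need about the obstacle problem are proved in Appendix \ref{app:aux}.

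\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

Let $u$ be a bounded weak solution with values in a compact interval $I$. Denote by $\Pi$ the orthogonal projection of $L^2(\R^d;\R^d)$ onto the closure of the gradients, that is, the Fourier multiplier with symbol $\theta\theta^\top/|\theta|^2$. It acts on matrix fields column by column. For $h\in L^2(\R^d)$ and $p\in H^2(\R^d)$, the matrix field $\Pi(h\,\Id)$ is symmetric, and
\begin{equation}\label{eq:Pi}
\operatorname{tr}\Pi(h\,\Id)=h,\qquad\|\Pi(h\,\Id)\|_2=\|h\|_2,\qquad\Pi(\Delta p\,\Id)=\nabla^2p .
\end{equation}

To study a level $k\in I$, we replace $u,b,\gamma,I$ by $u-k$, $b(k+\cdot)$, $\gamma(k+\cdot)$, $I-k$, and redefine $B,G,\Gamma$ by \eqref{eq:coef}. This is legitimate because additive constants in $B,G,\Gamma$ do not affect $\cA$ and $\cS$. The level is now $0$. We call it \emph{coercive} if there is $c>0$ such that
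\begin{equation}\label{eq:coercive}
\cE(h):=\big\langle\Gamma(h),\Pi(h\,\Id)\big\rangle-\tfrac12\|\Pi G(h)\|_2^2\ \ge\ c\,\|h\|_4^4
\end{equation}
for all measurable, compactly supported $h:\R^d\to I$. Steps 1--4 prove the entropy inequality at a coercive level. Step 5 verifies coercivity, and Step 6 treats the remaining levels.

\subsection*{Step 1. The regularized entropy}
Fix a non-negative $\psi\in C_c^\infty(\R^d)$, and fix $\zeta\in C_c^\infty(\R^d)$ equal to $1$ near $\supp\psi$. Write $[h]_s:=\|\zeta h\|_{H^s}$. In Steps 1--4, constants $C$ may depend on $d,T,I,b,\gamma,c,\psi,\zeta$, and any further dependence is shown by a subscript. For $\lambda\in(0,1]$ and $h\in H^{-1}_{\rm loc}(\R^d)$, let
\begin{equation}\label{eq:Phi}
\Phi_\lambda(h):=\max_{q\in\cK}\Big\{\langle h,q\rangle-\frac\lambda2\|\nabla q\|_2^2\Big\},\qquad\cK:=\{q\in H^1(\R^d):0\le q\le\psi\}.
\end{equation}
Denote the maximizer by $P_\lambda(h)$, and put
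\begin{equation}\label{eq:R}
R_\lambda(h;g):=\Phi_\lambda(h+g)-\Phi_\lambda(h)-\langle g,P_\lambda(h)\rangle .
\end{equation}

Now let $h:\R^d\to I$ be measurable and $p:=P_\lambda(h)$. By Lemma \ref{lem:reg}, $\|p\|_{H^2}\le C_\lambda$. Define
\begin{equation}\label{eq:sets}
v:=h+\lambda\Delta p,\qquad U:=\{v>0\},\qquad N:=\{v=0\},\qquad\eta:=h\one_N .
\end{equation}
By the same lemma, $p=\psi$ a.e.\ on $U$ and $p=0$ a.e.\ on $\{v<0\}$. The gradient of a Sobolev function vanishes a.e.\ on each of its level sets \cite[Lemma 7.7]{GT}. Using this twice, we obtain
\begin{equation}\label{eq:structure}
\one_{N^c}\nabla p=\one_U\nabla\psi,\qquad\one_{N^c}\nabla^2p=\one_U\nabla^2\psi,\qquad\eta=-\lambda\Delta p+\lambda\one_U\Delta\psi .
\end{equation}
In particular, $\eta$ vanishes outside $\supp\psi$. Since $h=v-\lambda\Delta\psi$ on $U$ and $h=v$ on $\{v<0\}$, we also have
\begin{equation}\label{eq:hplus}
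|h\one_U-h^+|\le|\eta|+\lambda\|\Delta\psi\|_\infty .
\end{equation}

Set $a_\lambda(h):=\lambda+\|\eta\|_2+\lambda^{1/2}\|\nabla p\|_2$. We claim that
\begin{equation}\label{eq:limits}
0\le\Phi_\lambda(h)\le C,\qquad a_\lambda(h)\le C,\qquad\lim_{\lambda\downarrow0}\Phi_\lambda(h)=\langle h^+,\psi\rangle,\qquad\lim_{\lambda\downarrow0}a_\lambda(h)=0 .
\end{equation}
Indeed, $\Phi_\lambda(h)\ge0$ because $0\in\cK$, and
\begin{equation}\label{eq:gap}
\Phi_\lambda(h)+\tfrac\lambda2\|\nabla p\|_2^2=\langle h,p\rangle\le\langle h^+,\psi\rangle .
\end{equation}
This gives both bounds. Taking $q=\psi\,(\one_{\{h>0\}})^\eps$ in \eqref{eq:Phi}, and letting $\lambda\downarrow0$ and then $\eps\downarrow0$, gives the first limit. By \eqref{eq:gap}, it follows that $\lambda\|\nabla p\|_2^2\to0$. Since $0\le p\le\psi$, the last identity in \eqref{eq:structure} shows that $\eta\to0$ in distributions, hence weakly in $L^2(\supp\psi)$. Therefore $\|\eta\|_2^2=\langle\eta,h\rangle\to0$, which proves \eqref{eq:limits}.

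\subsection*{Step 2. An It\^o inequality}
Fix $\lambda$, and let $p_r,U_r,N_r,\eta_r$ be the objects of Step 1 for $h=u_r$. By Lemma \ref{lem:basic}, $p$ is progressively measurable in $H^1$. Being bounded in $H^2$, it is also progressively measurable in $H^2$, and so $\eta$ is progressively measurable in $L^2$. We claim that almost surely, for all $0\le s\le t\le T$,
\begin{equation}\label{eq:itoineq}
\Phi_\lambda(u_\cdot)\big|_s^t\le\int_s^t\Big(\cA(u_r,p_r)+\frac1{2\lambda}\|\Pi G(\eta_r)\|_2^2\Big)\dd r+\int_s^t\cS(u_r,p_r)\cdot\dd W_r .
\end{equation}
The functional $\Phi_\lambda$ need not be twice differentiable, so we argue by averaging in time, as in the calculus of Russo and Vallois \cite{RV}.

The path $r\mapsto\zeta u_r$ is continuous in $H^{-1}$ by compactness. Hence both sides of \eqref{eq:itoineq} are continuous in $(s,t)$, and we may fix $0\le s<t<T$. For $0<\delta<T-t$,
\begin{equation}\label{eq:split}
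\frac1\delta\int_s^t\Phi_\lambda(u_\cdot)\big|_r^{r+\delta}\,\dd r=\frac1\delta\int_s^t\langle u_{r+\delta}-u_r,p_r\rangle\,\dd r+\frac1\delta\int_s^tR_\lambda(u_r;u_{r+\delta}-u_r)\,\dd r .
\end{equation}
The left-hand side tends to $\Phi_\lambda(u_\cdot)|_s^t$ as $\delta\downarrow0$.

\medskip\noindent{\bf Step 2.1. The linear term.}
After multiplication by $\zeta$, the time-integrated form of \eqref{eq:ito} is an identity in $H^{-2}$, whose stochastic integral takes values in $H^{-1}$. Its increment over $[r,r+\delta]$ can thus be paired with the bounded, $\F_r$-measurable element $p_r$ of $H^2$. By the ordinary and stochastic Fubini theorems, the first term on the right of \eqref{eq:split} equals
\[
\int_0^T\cA(u_\tau,\bar p^{\,\delta}_\tau)\,\dd\tau+\int_0^T\cS(u_\tau,\bar p^{\,\delta}_\tau)\cdot\dd W_\tau,\qquad\text{where }\ \bar p^{\,\delta}_\tau:=\frac1\delta\int_{\tau-\delta}^\tau\one_{[s,t]}(r)\,p_r\,\dd r .
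\]
We have $\bar p^{\,\delta}\to\one_{[s,t]}\,p$ in $L^2(\Omega\times[0,T];H^2)$. So this term converges in $L^2(\Omega)$ to
\[
\int_s^t\cA(u_r,p_r)\,\dd r+\int_s^t\cS(u_r,p_r)\cdot\dd W_r .
\]

\medskip\noindent{\bf Step 2.2. The increments of $u$.}
Let $g_r:=G(u_r)$ and $Z_r:=W_{r+\delta}-W_r$. We show that
\begin{equation}\label{eq:incr}
\lim_{\delta\downarrow0}\frac1\delta\,\E\int_s^t\big[u_{r+\delta}-u_r+\dv(g_rZ_r)\big]_{-1}^2\,\dd r=0 .
\end{equation}
For $\eps>0$, equation \eqref{eq:ito} gives $e_r:=u_{r+\delta}-u_r+\dv(g_r^\eps Z_r)=V_r+Y_r$, where
\[
V_r:=\int_r^{r+\delta}\big(\nabla^2\!:\!\Gamma(u_\tau)-\dv B(u_\tau)\big)\,\dd\tau,\qquad Y_r:=\int_r^{r+\delta}\dv\big((g_r^\eps-g_\tau)\,\dd W_\tau\big).
\]
We have $[V_r]_{-2}\le C\delta$ and, by Plancherel's theorem, $[e_r]_{-1}^2\le[e_r]_0[V_r]_{-2}+[e_r]_{-1}[Y_r]_{-1}$. Young's inequality and the It\^o isometry yield
\[
\frac1\delta\,\E[e_r]_{-1}^2\le C\,\E[u_{r+\delta}-u_r]_0+C_\eps\sqrt\delta+\frac C\delta\int_r^{r+\delta}\E\|g_r^\eps-g_\tau\|_{L^2(\supp\zeta)}^2\,\dd\tau .
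\]
Integrate over $r\in[s,t]$, and recall that time translations are continuous in $L^2$. Also note that $\E[\dv((g_r^\eps-g_r)Z_r)]_{-1}^2\le C\delta\,\E\|g_r^\eps-g_r\|^2_{L^2(\supp\zeta)}$. The upper limit of the expression in \eqref{eq:incr} is therefore at most $C\,\E\int_s^t\|g_r^\eps-g_r\|^2_{L^2(\supp\zeta)}\dd r$. This vanishes as $\eps\downarrow0$.

\medskip\noindent{\bf Step 2.3. The remainder.}
We have $\E[\dv(g_rZ_r)]_{-1}^2\le C\delta$. By \eqref{eq:incr}, \eqref{eq:Rlip} and the Cauchy--Schwarz inequality, we may replace $u_{r+\delta}-u_r$ by $-\dv(g_rZ_r)$ in the last term of \eqref{eq:split}. The error tends to $0$ in $L^1(\Omega)$.

Consider the quadratic form $Q_r(z):=\frac1{2\lambda}\|\Pi G(\eta_r)z\|_2^2$ on $\R^d$. Since $\one_{N_r}g_r=G(\eta_r)$, Lemma \ref{lem:second} shows that for each $z\in\R^d$,
\[
\frac1\delta\Big(R_\lambda\big(u_r;-\dv(g_r\sqrt\delta z)\big)-Q_r(\sqrt\delta z)\Big)^+\longrightarrow0\quad\text{as }\delta\downarrow0 .
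\]
By \eqref{eq:Rlip}, this quantity is at most $C_\lambda|z|^2$. The vector $Z_r/\sqrt\delta$ is standard Gaussian and independent of $\F_r$, so dominated convergence gives
\[
\frac1\delta\,\E\int_s^t\Big(R_\lambda\big(u_r;-\dv(g_rZ_r)\big)-Q_r(Z_r)\Big)^+\dd r\longrightarrow0 .
\]
Finally, the random variable $\delta^{-1}Q_r(Z_r)-\frac1{2\lambda}\|\Pi G(\eta_r)\|_2^2$ is $\F_{r+\delta}$-measurable, has conditional mean zero given $\F_r$, and has second moment at most $C_\lambda$. Two such variables are orthogonal if their indices differ by at least $\delta$. Their integral over $r\in[s,t]$ thus has second moment at most $C_\lambda\delta$. Letting $\delta\downarrow0$ in \eqref{eq:split} along a suitable sequence proves \eqref{eq:itoineq}.

\subsection*{Step 3. Absorbing the flux}
We estimate the integrands in \eqref{eq:itoineq} at a fixed time, which we omit from the notation. Put $a:=a_\lambda(u)$ and $\cD:=\lambda^{-1}\|\eta\|_4^4$.

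By \eqref{eq:structure} and $\Gamma(0)=0$,
\[
\langle\Gamma(u),\nabla^2p\rangle=\langle\Gamma(u\one_U),\nabla^2\psi\rangle+\langle\Gamma(\eta),\nabla^2p\rangle .
\]
By \eqref{eq:Pi} and \eqref{eq:structure}, $\nabla^2p=-\lambda^{-1}\Pi(\eta\,\Id)+\Pi(\one_U\Delta\psi\,\Id)$. Consequently,
\begin{equation}\label{eq:second}
\begin{split}
\langle\Gamma(u),\nabla^2p\rangle+\frac1{2\lambda}\|\Pi G(\eta)\|_2^2
&=\langle\Gamma(u\one_U),\nabla^2\psi\rangle-\frac1\lambda\cE(\eta)+\big\langle\Gamma(\eta),\Pi(\one_U\Delta\psi\,\Id)\big\rangle\\
&\le\langle\Gamma(u^+),\nabla^2\psi\rangle-c\,\cD+Ca ,
\end{split}
\end{equation}
where we used \eqref{eq:hplus}, \eqref{eq:coercive} and $|\Gamma(\eta)|\le C|\eta|$.

Next, let $F$ be any entry of $B$ or $G$. Then $F\in C^2$ and $F(0)=0$, and \eqref{eq:structure} gives
\[
\langle F(u),\nabla p\rangle=\langle F(u\one_U),\nabla\psi\rangle+F'(0)\langle\eta,\nabla p\rangle+\langle F(\eta)-F'(0)\eta,\nabla p\rangle .
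\]
By \eqref{eq:hplus}, the first term differs from $\langle F(u^+),\nabla\psi\rangle$ by at most $Ca$. For the second term, note that $\langle\Delta p,\partial_ip\rangle=-\frac12\int\partial_i|\nabla p|^2\,\dd x=0$. Hence \eqref{eq:structure} yields $\langle\eta,\nabla p\rangle=\lambda\langle\one_U\Delta\psi,\nabla\psi\rangle$, which is at most $C\lambda$ in norm. The third term is at most $C\|\eta\|_4^2\|\nabla p\|_2\le Ca\sqrt{\cD}$ in norm. Thus
\begin{equation}\label{eq:first}
\big|\langle F(u),\nabla p\rangle-\langle F(u^+),\nabla\psi\rangle\big|\le Ca\big(1+\sqrt{\cD}\big).
\end{equation}

Combining \eqref{eq:second} and \eqref{eq:first} with Young's inequality and $a\le C$, we arrive at
\begin{gather}
\cA(u,p)+\frac1{2\lambda}\|\Pi G(\eta)\|_2^2\le\cA(u^+,\psi)-\frac c2\,\cD+Ca,\label{eq:drift}\\
|\vartheta|\le Ca\big(1+\sqrt{\cD}\big),\qquad\text{where }\ \vartheta:=\cS(u,p)-\cS(u^+,\psi).\label{eq:mart}
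\end{gather}

\subsection*{Step 4. The limit $\lambda\downarrow0$}
We now write $a^\lambda_r,\cD^\lambda_r,\vartheta^\lambda_r$ for the quantities of Step 3. Define $m^\lambda$ by \eqref{eq:m} with $k=0$, but with $\Phi_\lambda(u_\cdot)$ in place of $\langle u_\cdot^+,\psi\rangle$. By \eqref{eq:itoineq} and \eqref{eq:drift}, almost surely,
\begin{equation}\label{eq:mlambda}
m^\lambda\big|_s^t\ge\int_s^t\Big(\frac c2\,\cD^\lambda_r-Ca^\lambda_r\Big)\dd r-\int_s^t\vartheta^\lambda_r\cdot\dd W_r,\qquad0\le s\le t\le T .
\end{equation}
For fixed $\lambda$, all integrands are bounded. Taking expectations and using \eqref{eq:limits}, we find
\[
\E\int_0^T\cD^\lambda_r\,\dd r\le C\quad\text{uniformly in }\lambda .
\]
By \eqref{eq:mart}, the family $(\vartheta^\lambda)$ is bounded in $L^2(\Omega\times[0,T])$. By \eqref{eq:limits}, $a^\lambda\to0$ in this space, so the Cauchy--Schwarz inequality gives $\vartheta^\lambda\to0$ in $L^1(\Omega\times[0,T])$. Hence $\vartheta^\lambda\to0$ weakly in $L^2(\Omega\times[0,T])$.

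By Mazur's lemma, for each $n$ there is a finite convex combination of the $\vartheta^\lambda$ with $\lambda\le1/n$ whose $L^2$-norm is at most $2^{-n}$. Form the same combination of the inequalities \eqref{eq:mlambda}, and drop the terms $\cD^\lambda\ge0$. By Doob's inequality and the Borel--Cantelli lemma, the stochastic integrals tend to $0$ uniformly in $(s,t)$, almost surely, as $n\to\infty$. By \eqref{eq:limits}, on every path we have $\int_0^Ta^\lambda_r\,\dd r\to0$ and $m^\lambda_t\to m^{0,\psi}_t$ for all $t$. So $m^{0,\psi}$ is almost surely non-decreasing. This proves the entropy inequality at every coercive level.

\subsection*{Step 5. Coercive levels}\leavevmode

\medskip\noindent{\bf Step 5.1. Isotropic noise.}
Let $\gamma=\sigma\,\Id$. By \eqref{eq:Pi}, we have $\cE(h)=\int D(h)\,\dd x$, with $D$ as in \eqref{eq:D}. Suppose that $\sigma'(0)\ne0$. Then $D(r)>0$ for all $r\ne0$, and $D(r)/r^4\to\sigma'(0)^2/24$ as $r\to0$. Hence $D(r)\ge cr^4$ on $I$ for some $c>0$. In the original variables, every $k\in I$ with $\sigma'(k)\ne0$ is coercive.

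\medskip\noindent{\bf Step 5.2. Anisotropic noise.}
Let Assumption \ref{as:noise}(b) hold. The field $u_t(M^{-1}x)$ solves \eqref{eq:ito} with coefficients $(Mb,M\gamma)$, and it is an entropy solution exactly when $u$ is. We may therefore assume that $M=\Id$.

We first note that $\cE$ does not change when a constant matrix $A$ is added to $\gamma$. Indeed, $G(h)$ then increases by $hA$, and $\Gamma(h)$ increases by $\frac12(hAA^\top+G(h)A^\top+AG(h)^\top)$. Since $S:=\Pi(h\,\Id)$ is symmetric and $\Pi(hA)=SA$, both $\langle\Gamma(h),S\rangle$ and $\frac12\|\Pi G(h)\|_2^2$ increase by $\langle\frac12hAA^\top+G(h)A^\top,S\rangle$.

So, to check \eqref{eq:coercive}, we may assume that $\gamma(0)=0$. If $c_d\le1$, then $|\gamma(\xi)-\xi\,\Id|\le c_d|\xi|$ implies
\[
\Big|G(r)-\frac{r^2}2\Id\Big|\le\frac{c_d}2r^2,\qquad\Big|\Gamma(r)-\frac{r^3}6\Id\Big|\le\frac{c_d}2|r|^3 .
\]
The Riesz transforms are bounded on $L^4(\R^d)$ (see \cite[Chapters II--III]{St}), so $\|\Pi(h\,\Id)\|_4\le K_d\|h\|_4$ for a dimensional constant $K_d$. By \eqref{eq:Pi} and H\"older's inequality,
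\[
\cE(h)\ge\Big(\frac16-\frac{c_dK_d}2-\frac{(1+c_d)^2}8\Big)\|h\|_4^4 .
\]
We fix $c_d\in(0,1]$ so small that the bracket is positive. Then every level in $I$ is coercive.

\subsection*{Step 6. The remaining levels}
We return to the original variables. Let $\Xi\subset\R$ be the set of levels at which $u$ satisfies the entropy inequality. It contains every $k$ outside the interior of $I$, since then $m^{k,\psi}=0$. It is closed, since $k_n\to k$ implies $m^{k_n,\psi}\to m^{k,\psi}$ uniformly on $[0,T]$ in probability. Under Assumption \ref{as:noise}(b), Steps 4 and 5.2 give $\Xi=\R$.

Let Assumption \ref{as:noise}(a) hold, and suppose that some $k$ is not in $\Xi$. Let $(k_1,k_2)\subset I$ be the component of $\R\setminus\Xi$ containing $k$. Then $k_1,k_2\in\Xi$, and $\sigma'=0$ on $(k_1,k_2)$ by Steps 4 and 5.1. So $\sigma$ and $b$ are equal to constants $\sigma_*$ and $b_*$ on $[k_1,k_2]$. For a bounded progressively measurable field $X$, put
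\[
\cJ_t(X,\psi):=-\langle X_\cdot,\psi\rangle\big|_0^t+\int_0^t\Big\langle X_r,b_*\cdot\nabla\psi+\frac{\sigma_*^2}2\Delta\psi\Big\rangle\dd r+\sigma_*\int_0^t\langle X_r,\nabla\psi\rangle\cdot\dd W_r .
\]
Let $\hat u:=(u\vee k_1)\wedge k_2$. Since $B,G,\Gamma$ are affine on $[k_1,k_2]$,
\begin{equation}\label{eq:affine}
m^{l,\psi}=m^{k_2,\psi}+\cJ(\hat u\vee l,\psi),\qquad l\in[k_1,k_2].
\end{equation}

Take $l=k_1$ and the test function $\rho_\eps(x-\cdot)$ in \eqref{eq:affine}. With $X:=\hat u^\eps$ and $\mu^i:=m^{k_i,\rho_\eps(x-\cdot)}$, we obtain at each fixed $x$
\[
\dd X=\Big(-b_*\cdot\nabla X+\frac{\sigma_*^2}2\Delta X\Big)\dd t-\sigma_*\nabla X\cdot\dd W_t+\dd\mu^2-\dd\mu^1 .
\]
The processes $\mu^1,\mu^2$ are non-decreasing and right-continuous. Let $\theta:\R\to\R$ be smooth with $0\le\theta'\le1$. It\^o's formula for c\`adl\`ag semimartingales gives
\[
\dd\theta(X)=\Big(-b_*\cdot\nabla\theta(X)+\frac{\sigma_*^2}2\Delta\theta(X)\Big)\dd t-\sigma_*\nabla\theta(X)\cdot\dd W_t+\bar\theta_t\,(\dd\mu^2-\dd\mu^1),
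\]
where $\bar\theta_t:=\int_0^1\theta'(X_{t-}+\tau(X_t-X_{t-}))\,\dd\tau\in[0,1]$. The last term is at most $\dd\mu^2$.

The stochastic integrals can be constructed in $H^n_{\rm loc}(\R^d)$ for any $n$, so they have versions that are continuous in $(t,x)$. The resulting inequality then holds almost surely for all $x$ and all time intervals at once. Integrating it against $\psi\ge0$ shows that $m^{k_2,\psi^\eps}+\cJ(\theta(\hat u^\eps),\psi)$ is non-decreasing. Let $\eps\downarrow0$, and then let $\theta$ tend uniformly to $r\mapsto r\vee k$. In both limits, the time integrals converge uniformly in probability and the other terms converge for every $t$. By \eqref{eq:affine}, $m^{k,\psi}$ is almost surely non-decreasing. This contradicts $k\notin\Xi$. \hfill\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In Steps 1--3 we normalize the unknown so that all initial values and solutions under consideration lie in $[0,1]$. We use two properties of $\Lambda_\eps$. For measurable $h_1,h_2:\R^d\to[0,1]$ and $\eps\le1$,
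\begin{equation}\label{eq:Lambda}
\lim_{\eps\downarrow0}\Lambda_\eps(h_1,h_2)=\|(h_1-h_2)^+\|_{1,w},\qquad\|h_1-h_2\|_{1,w}\le3\sum_{i,j=1}^2\Lambda_\eps(h_i,h_j).
\end{equation}
The limit follows from Lebesgue's differentiation theorem. The inequality follows from $w\le3w^\eps$ and
\[
(h_i(y)-h_j(y))^+\le(h_i(y)-h_j(y'))^++(h_j(y')-h_j(y))^+ .
\]

\subsection*{Step 1. Uniqueness and stability}
Let $u,\tilde u$ be bounded weak solutions on the same stochastic basis. By Theorem \ref{thm:key}, $\chi(u)$ and $\chi(\tilde u)$ are kinetic processes. Apply Proposition \ref{prop:comp} with $\tilde\gamma=\gamma$ and $\Theta=0$. Letting $n\to\infty$ and then $\eps\downarrow0$ gives \eqref{eq:stab}, with $C$ depending on the ranges of $u$ and $\tilde u$. Comparison with constant solutions shows that every solution stays between the essential infimum and supremum of its initial value. Hence $C$ has the dependence stated in (ii). If $u^0=\tilde u^0$, then $u_t=\tilde u_t$ almost surely for each $t$, and the two processes are indistinguishable by weak-$*$ continuity.

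\subsection*{Step 2. Existence}
We use Brenier's transport-collapse scheme \cite{Br}, which was adapted to rough fluxes in \cite{GPS}. For $\ell\in\N$, let $t_i:=iT/\ell$. Starting from $h_0:=u^0$, define recursively
\begin{align*}
f^{\ell,i}_t(x,\xi)&:=\chi(h_i)\big(x-b(\xi)(t-t_i)-\gamma(\xi)(W_t-W_{t_i}),\,\xi\big),\qquad t\in[t_i,t_{i+1}],\\
h_{i+1}(x)&:=\int_0^1f^{\ell,i}_{t_{i+1}}(x,\xi)\,\dd\xi .
\end{align*}
Set $(f^\ell_t,u^\ell_t):=(f^{\ell,i}_t,h_i)$ for $t\in[t_i,t_{i+1})$, and $(f^\ell_T,u^\ell_T):=(\chi(h_\ell),h_\ell)$.

We check that $f^\ell$ is a kinetic process. Move the translation onto the test function and apply It\^o's formula. This shows that $m^{k,\psi}[f^\ell]$ is constant on each $[t_i,t_{i+1})$. Its jump at $t_{i+1}$ is
\[
\Big\langle\int_k^1f^{\ell,i}_{t_{i+1}}(\xi)\,\dd\xi-(h_{i+1}-k)^+,\ \psi\Big\rangle .
\]
The jump is non-negative because $0\le f^{\ell,i}\le1$, and it vanishes for $k=0$, as required.

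For $\phi\in C_c^\infty(\R^d)$ and all $(t,\xi)$, we also have
\begin{equation}\label{eq:close}
\big|\langle f^\ell_t(\xi)-\chi(u^\ell_t)(\xi),\phi\rangle\big|\le C\|\nabla\phi\|_1\Theta_\ell,\qquad\Theta_\ell:=\frac T\ell+\sup_{|r-s|\le T/\ell}|W_r-W_s| ,
\end{equation}
and $\E[\Theta_\ell^2]\to0$. Apply Proposition \ref{prop:comp}, with $\Theta=C_\eps(\Theta_\ell+\Theta_{\ell'})$, to the four ordered pairs formed from $f^\ell$ and $f^{\ell'}$. By \eqref{eq:Lambda},
\[
\limsup_{\ell,\ell'\to\infty}\ \sup_{t\le T}\E\|u^\ell_t-u^{\ell'}_t\|_{1,w}\le12e^{CT}\Lambda_\eps(u^0,u^0)+\frac{C_\eps}n .
\]
The right-hand side vanishes as $n\to\infty$ and then $\eps\downarrow0$. So $u^\ell_t$ converges in $L^1(\Omega;L^1_w)$, uniformly in $t$.

By linearity, $m^{0,\phi}[f^\ell]=0$ for all $\phi\in C_c^\infty(\R^d)$. By \eqref{eq:close} and Doob's inequality, $u^\ell$ therefore satisfies \eqref{eq:weak} up to an error that tends to $0$ uniformly in $t$, in probability. The integrals in this identity converge in the same sense, and hence so does $\langle u^\ell_t,\phi\rangle$, with a continuous limit. Take a countable set of test functions that is dense in $L^1$. Along a diagonal subsequence, almost surely, $u^\ell_t$ converges weak-$*$, uniformly in $t$, to a weak-$*$ continuous process $u$. For each $t$, it agrees almost surely with the strong limit. Thus $u$ satisfies \eqref{eq:weak}.

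Each $u^\ell$ is a non-anticipating functional of $W$ that does not depend on the stochastic basis. Together with Step 1, this proves (i).

\subsection*{Step 3. The zero-noise limit}
The Kruzhkov solution $\bar u$ is a $[0,1]$-valued weak solution in $C([0,T];L^1_{\rm loc})$ which satisfies $\partial_t(\bar u\vee k)+\dv B(\bar u\vee k)\le0$ for every $k$ \cite{Kr}. So $\chi(\bar u)$ is a kinetic process for $(b,0)$. By Theorem \ref{thm:key}, $\chi(u^\kappa)$ is a kinetic process for $(b,\kappa\gamma)$. For $0<|\kappa|\le1$, Proposition \ref{prop:comp} with $\Theta=0$ and $n\to\infty$, combined with \eqref{eq:Lambda}, gives
\[
\sup_{t\le T}\E\|u^\kappa_t-\bar u_t\|_{1,w}\le12e^{CT}\Lambda_\eps(u^0,u^0)+C_\eps|\kappa| .
\]
Letting $\kappa\to0$ and then $\eps\downarrow0$ proves (iii).

\subsection*{Step 4. The converse}
This is the translation argument of \cite{FGP,Fl}. If Assumption \ref{as:noise}(a) fails, there are $k_1<k_2$ and a unit vector $e$ such that $\sigma$ equals a constant $\sigma_*$ and $e\cdot b'>0$ on $[k_1,k_2]$. Let $u^0=k_1$ on $\{e\cdot x<0\}$ and $u^0=k_2$ elsewhere. The deterministic equation has two $[k_1,k_2]$-valued weak solutions in $C([0,T];L^1_{\rm loc})$ with this initial value. One is the planar rarefaction wave. The other is the planar jump moving at speed $e\cdot(B(k_2)-B(k_1))/(k_2-k_1)$.

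On $[k_1,k_2]$ we have $G(r)=\sigma_*r\,\Id$ and $\Gamma(r)=\frac12\sigma_*^2r\,\Id$, up to additive constants. If $\bar u$ is either deterministic solution, It\^o's formula for $\langle\bar u_t,\phi(\cdot+\sigma_*W_t)\rangle$ shows that $\bar u_t(x-\sigma_*W_t)$ satisfies \eqref{eq:weak}. For $t>0$, one of the two resulting solutions takes only the values $k_1$ and $k_2$, while the other does not. Their laws are therefore different. \hfill\qed

\appendix

\section{Proof of Proposition \ref{prop:comp}}\label{app:comp}

Let $\xi_j:=j/n$ and $\alpha:=1/n+\sup_{[0,1]}|\gamma-\tilde\gamma|$. For $j=1,\dots,n$, define
\[
F_j(t,x):=n\int_{\xi_{j-1}}^{\xi_j}f^\eps_t(x,\xi)\,\dd\xi,\qquad H_j(t,x):=1-n\int_{\xi_{j-1}}^{\xi_j}\tilde f^\eps_t(x,\xi)\,\dd\xi,\qquad\Psi:=\frac1n\sum_{j=1}^nF_jH_j .
\]
The functions $F_j,H_j$ take values in $[0,1]$, and their first two derivatives in $x$ are bounded by $C_\eps$. Since $\chi(h)$ is non-increasing in $\xi$,
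\begin{equation}\label{eq:mono}
F_{j+1}-F_j\le2\Theta,\qquad H_j-H_{j+1}\le2\Theta .
\end{equation}

Fix $x$, and let $\mu^j:=m^{\xi_j,\rho_\eps(x-\cdot)}[f]$ and $\tilde\mu^j:=m^{\xi_j,\rho_\eps(x-\cdot)}[\tilde f]$. These processes are non-decreasing, and they vanish for $j=0$ and $j=n$. By \eqref{eq:mf}, their terminal values have second moments at most $C_\eps$. Write $\gamma_j:=\gamma(\xi_j)$, and let $\cL_j^*$ be the formal adjoint of $\cL_{\xi_j}$. Subtracting \eqref{eq:mf} at consecutive levels and freezing the coefficients, we get
\begin{align*}
\dd F_j&=\big(\cL_j^*F_j+O(\alpha)\big)\dd t-\big(\gamma_j^\top\nabla F_j+O(\alpha)\big)\cdot\dd W_t+n\,\dd(\mu^j-\mu^{j-1}),\\
\dd H_j&=\big(\cL_j^*H_j+O(\alpha)\big)\dd t-\big(\gamma_j^\top\nabla H_j+O(\alpha)\big)\cdot\dd W_t-n\,\dd(\tilde\mu^j-\tilde\mu^{j-1}).
\end{align*}
Here $O(\alpha)$ denotes progressively measurable terms bounded by $C_\eps\alpha$. Note that
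\[
\cL_j^*(F_jH_j)=H_j\cL_j^*F_j+F_j\cL_j^*H_j+\gamma_j^\top\nabla F_j\cdot\gamma_j^\top\nabla H_j .
\]
We apply the product rule for c\`adl\`ag semimartingales. The products of jumps are included by using the integrand $H_j(t)$ in place of $H_j(t-)$. After a summation by parts in $j$, we find that, up to a martingale,
\begin{align*}
\dd\Psi={}&\Big(\frac1n\sum_{j=1}^n\cL_j^*(F_jH_j)+O(\alpha)\Big)\dd t\\
&+\sum_{j=1}^{n-1}\Big((H_j-H_{j+1})(t)\,\dd\mu^j_t+(F_{j+1}-F_j)(t-)\,\dd\tilde\mu^j_t\Big).
\end{align*}
By \eqref{eq:mono}, the integral of the last sum over $[0,t]$ has expectation at most $C_\eps n\,\E[\Theta^2]^{1/2}$.

Take expectations, multiply by $w(x)$, and integrate by parts in $x$. Since $|\cL_\xi w|\le Cw$ and $F_jH_j\ge0$, Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
\E\langle\Psi_t,w\rangle\le e^{Ct}\langle\Psi_0,w\rangle+C_\eps\big(\alpha+n\,\E[\Theta^2]^{1/2}\big).
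\end{equation}

It remains to compare $\Psi$ with $\Lambda_\eps$. For $r,r'\in[0,1]$, we have $(r-r')^+=\int_0^1\one_{\{\xi<r\}}\one_{\{\xi\ge r'\}}\,\dd\xi$. Replacing both indicators by their averages over the cells $[\xi_{j-1},\xi_j]$ changes this integral by at most $1/n$, because the first indicator is a.e.\ constant on all cells but one. Hence
\[
\big|\langle\Psi_t,w\rangle-\Lambda_\eps(u_t,\tilde u_t)\big|\le\|w\|_1\Big(\frac1n+\Theta\Big),\qquad\big|\langle\Psi_0,w\rangle-\Lambda_\eps(u^0,\tilde u^0)\big|\le\frac{\|w\|_1}n .
\]
Inserting these bounds into \eqref{eq:gronwall} completes the proof. \hfill\qed

\section{Some auxiliary results}\label{app:aux}

We use the notation of \eqref{eq:Phi}--\eqref{eq:sets}, with $\lambda$ fixed. The first two lemmas are standard in the theory of variational inequalities \cite{KS}. The third is a one-sided version of the conical differentiability of Mignot \cite{Mi} and Haraux \cite{Ha}. We give direct proofs of the forms used above.

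\begin{lemma}\label{lem:basic}
For $h\in H^{-1}_{\rm loc}(\R^d)$, the maximizer $P_\lambda(h)$ exists and is unique. For $h,g,g'\in H^{-1}_{\rm loc}(\R^d)$, we have $\|P_\lambda(h+g)-P_\lambda(h)\|_{H^1}\le C_\lambda[g]_{-1}$ and $R_\lambda(h;g)\ge0$. Moreover,
\begin{equation}\label{eq:Rlip}
|R_\lambda(h;g)-R_\lambda(h;g')|\le C_\lambda\big([g]_{-1}+[g']_{-1}\big)[g-g']_{-1} .
\end{equation}
\end{lemma}

\begin{proof}
For $q\in H^1$ supported in $\supp\psi$, Poincar\'e's inequality gives $\|q\|_{H^1}\le C\|\nabla q\|_2$, and so $|\langle h,q\rangle|\le C[h]_{-1}\|\nabla q\|_2$. Thus \eqref{eq:Phi} maximizes a continuous, uniformly concave functional over a closed convex set. The maximizer $p$ exists, is unique, and satisfies
\begin{equation}\label{eq:VI}
\langle h,q-p\rangle\le\lambda\langle\nabla p,\nabla(q-p)\rangle,\qquad q\in\cK .
\end{equation}
Adding these inequalities for $h$ and $h+g$, each tested with the other maximizer, gives the Lipschitz bound. By definition, $\Phi_\lambda(h')\ge\Phi_\lambda(h)+\langle h'-h,P_\lambda(h)\rangle$ for all $h,h'$. This yields $R_\lambda\ge0$ and
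\[
R_\lambda(h;g)-R_\lambda(h;g')\le\langle g-g',P_\lambda(h+g)-P_\lambda(h)\rangle\le C_\lambda[g]_{-1}[g-g']_{-1} .
\]
Exchanging $g$ and $g'$ proves \eqref{eq:Rlip}.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $h\in L^\infty(\R^d)$, $p:=P_\lambda(h)$ and $v:=h+\lambda\Delta p$. Then $\|p\|_{H^2}\le C_\lambda(1+\|h\|_\infty)$. Moreover, $p=\psi$ a.e.\ on $\{v>0\}$ and $p=0$ a.e.\ on $\{v<0\}$.
\end{lemma}

\begin{proof}
Let $J(q):=\langle h,q\rangle-\frac\lambda2\|\nabla q\|_2^2$ and $L:=\|h\|_\infty+\lambda\|\Delta\psi\|_\infty$. Given $\phi\in C_c^\infty(\R^d)$, write
\[
p+\phi=\bar q+q_1-q_2,\qquad\bar q:=(p+\phi)^+\wedge\psi,\quad q_1:=(p+\phi-\psi)^+,\quad q_2:=(p+\phi)^- .
\]
Then $\bar q\in\cK$ and $q_1+q_2\le|\phi|$. Also, $\nabla\bar q\cdot\nabla q_1=\nabla\psi\cdot\nabla q_1$ and $\nabla\bar q\cdot\nabla q_2=0$ a.e. By the concavity of $J$,
\[
J(p+\phi)\le J(\bar q)+\langle h,q_1-q_2\rangle+\lambda\langle\Delta\psi,q_1\rangle\le J(p)+L\|\phi\|_1 .
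\]
Replacing $\phi$ by $\pm\tau\phi$ and letting $\tau\downarrow0$ gives $|\langle v,\phi\rangle|\le L\|\phi\|_1$. Hence $\|v\|_\infty\le L$ and $\lambda\|\Delta p\|_\infty\le2L$. Since $p$ is supported in $\supp\psi$, the $H^2$-bound follows.

Now \eqref{eq:VI} reads $\langle v,q-p\rangle\le0$. Take $q=\psi\,(\one_{\{v>0\}})^\eps$ and let $\eps\downarrow0$. This gives $\langle v^+,\psi-p\rangle+\langle v^-,p\rangle\le0$. Both integrands are non-negative, so they vanish a.e.
\end{proof}

\begin{lemma}\label{lem:second}
In the setting of Lemma \ref{lem:reg}, let $N:=\{v=0\}$, and let $g\in L^\infty(\R^d;\R^{d\times d})$ satisfy $\one_Ng\in L^2$. Then, as $z\to0$ in $\R^d$,
\[
R_\lambda\big(h;-\dv(gz)\big)\le\frac1{2\lambda}\|\Pi(\one_Ng)z\|_2^2+o(|z|^2).
\]
\end{lemma}

\begin{proof}
For $z\ne0$, let $p_z:=P_\lambda(h-\dv(gz))$ and $q_z:=(p_z-p)/|z|$. Since $0\le p_z\le\psi$, Lemma \ref{lem:reg} gives $vq_z=-|v||q_z|$ a.e. Expanding the square in \eqref{eq:Phi}, we obtain
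\begin{equation}\label{eq:Rz}
0\le\frac{R_\lambda(h;-\dv(gz))}{|z|^2}=-\frac1{|z|}\langle|v|,|q_z|\rangle+\Big\langle g\frac z{|z|},\nabla q_z\Big\rangle-\frac\lambda2\|\nabla q_z\|_2^2 .
\end{equation}
The functions $q_z$ are supported in $\supp\psi$. By \eqref{eq:Rz}, they are bounded in $H^1$, and $\langle|v|,|q_z|\rangle=O(|z|)$.

Let $z_n\to0$. Along a subsequence, $z_n/|z_n|\to e$, and $q_{z_n}\to q$ weakly in $H^1$ and strongly in $L^2$. Then $\langle|v|,|q|\rangle=0$. So $q=0$ a.e.\ outside $N$, and hence $\nabla q=0$ a.e.\ outside $N$. By weak lower semicontinuity of the norm, the upper limit of \eqref{eq:Rz} along this subsequence is at most
\[
\langle\one_Nge,\nabla q\rangle-\frac\lambda2\|\nabla q\|_2^2=\langle\Pi(\one_Ng)e,\nabla q\rangle-\frac\lambda2\|\nabla q\|_2^2\le\frac1{2\lambda}\|\Pi(\one_Ng)e\|_2^2 .
\]
Since the sequence $(z_n)$ was arbitrary, the lemma follows.
\end{proof}

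\end{document}
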